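\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\Hc}{{\mathcal H}}
\newcommand{\RR}{{\mathbf R}}
\newcommand{\DD}{{\mathbf D}}
\newcommand{\Om}{\Omega}
\newcommand{\Omu}{\underline{\Omega}}
\newcommand{\alt}{\widetilde{\alpha}}
\newcommand{\bt}{\widetilde{b}}
\newcommand{\Yt}{\widetilde{Y}}
\newcommand{\Cb}{\overline{C}{}}
\newcommand{\Gr}{{\rm Gr}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\dd}{\partial}
\newcommand{\ddd}{{\rm d}}
\newcommand{\ges}{\geqslant}
\newcommand{\les}{\leqslant}
\newcommand{\sk}{\par\smallskip}
\newcommand{\ms}{\par\medskip}
\newcommand{\msn}{\par\medskip\noindent}
\newcommand{\sect}[1]{\par\bigskip\bigskip\centerline{\bf #1}\par\nobreak\bigskip\noindent}
\begin{document}
\title{Higher Du Bois hypersurfaces without codimension estimates}
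\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{32S35}
\begin{abstract}
For a reduced complex hypersurface, higher $p$-Du~Bois singularity, higher $p$-log canonicity, and the lower bound $p+1$ for the minimal exponent are known to be equivalent. We give a short proof of all the implications. The comparison of the first two conditions rests on two elementary properties of the graded pieces of the Du~Bois complex: they have no cohomology in negative degrees, and their cohomology in degree zero is torsion-free. These replace the estimate for the codimension of the singular locus, the depth computations, and the case distinctions in the earlier proofs. The comparison with the minimal exponent is derived from one identity in $\D[s]f^s$, without microlocalization.
\end{abstract}
\maketitle

\centerline{\bf Introduction}
\par\bigskip\noindent
Let $Y$ be a connected smooth complex algebraic variety of dimension $n$, and $X\subset Y$ a reduced hypersurface. All the assertions below are local on $Y$, so we fix a generator $f$ of the ideal of $X$. Write $\Om_X^q$ for the sheaf of K\"ahler $q$-forms, and $\Omu_X^q:=\Gr_F^q\Omu_X^{\bullet}[q]$ for the shifted graded piece of the Du~Bois complex \cite{DB}. Following \cite{JKSY}, the singularities of $X$ are called {\it higher $p$-Du~Bois} if the canonical morphism
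$$\Om_X^q\to\Omu_X^q\leqno(1)$$
is an isomorphism in the derived category for every $q\in[0,p]$.
\sk
The $\D_Y$-module $\OO_Y(*X)$ underlies a mixed Hodge module \cite{Sa2}. We abbreviate the terms of its Hodge filtration to $F_k$, and put $P_k:=\OO_Yf^{-k-1}$ for $k\ges0$. Then $F_k=P_k=0$ for $k<0$ (by convention for $P$), and
$$\OO_Y\subset F_k\subset P_k\qquad(k\ges0),\leqno(2)$$
see \cite{Sa3}. The Hodge ideals are defined by $F_k=I_k(X)P_k$. The singularities of $X$ are called {\it higher $p$-log canonical} if $I_p(X)=\OO_Y$, that is, $F_p=P_p$, see \cite{MP1}.
\sk
Finally, let $b_f(s)$ be the Bernstein-Sato polynomial, and $\bt_f(s):=b_f(s)/(s+1)$. Its roots are rational \cite{Ka1}. The {\it minimal exponent} $\alt_X$ is the smallest root of $\bt_f(-s)$, and is $+\infty$ if there is none. Our purpose is to give a simpler proof of the following.
\msn
{\bf Theorem~1} (\cite[Thm.\,1]{JKSY}). {\it For any integer $p\ges0$, these conditions are equivalent\,$:$
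\begin{itemize}
\item[\rm(a)] $\alt_X\ges p+1$.
\item[\rm(b)] The singularities of $X$ are higher $p$-Du~Bois.
\item[\rm(c)] The singularities of $X$ are higher $p$-log canonical.
\end{itemize}}
\sk
The theorem is stated in \cite{JKSY} for $p>0$, the case $p=0$ being older. The equivalence (a)\,$\Leftrightarrow$\,(c) is due to Saito \cite{Sa5}, who used the microlocal $V$-filtration and $b$-function of \cite{Sa4}; see also \cite{MP2}. Musta\c{t}\u{a}, Olano, Popa, and Witaszek \cite{MOPW} proved (a)\,$\Rightarrow$\,(b). Jung, Kim, Saito, and Yoon \cite{JKSY} gave another proof of this, and established the converse. Building on these two papers, Musta\c{t}\u{a} and Popa extended (b)\,$\Leftrightarrow$\,(c) to local complete intersections \cite[Thm.\,F]{MP3}.
\sk
The proofs in \cite{MOPW} and \cite{JKSY} lead to the truncated Koszul complex
$$K^q:=\bigl[\,\OO_X\xrightarrow{\ddd f\wedge}\Om_Y^1|_X\xrightarrow{\ddd f\wedge}\cdots\xrightarrow{\ddd f\wedge}\Om_Y^q|_X\,\bigr],\leqno(3)$$
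placed in degrees $[-q,0]$, where $|_X$ stands for reduction modulo $f$. They control it by depth arguments starting from the estimate
$${\rm codim}_Y\,{\rm Sing}\,X\ges2\,\alt_X.\leqno(4)$$
This estimate needs the bound $\alt_X\les n/2$ for singular $X$, and the behavior of $\alt_X$ under general hyperplane sections. The proof of (b)\,$\Rightarrow$\,(c) in \cite[2.3]{JKSY} then distinguishes three cases according to the dimension of the support of $P_p/F_p$.
\sk
None of these steps is needed here. Since $\Hc^0K^q=\Om_X^q$, we can form the composition
$$\psi^q:K^q\to\Om_X^q\to\Omu_X^q.\leqno(5)$$
\msn
{\bf Proposition~1.} {\it Condition {\rm(b)} holds if and only if $\psi^q$ is an isomorphism for every $q\in[0,p]$.}
\ms
This statement appears in the work of Shen \cite{Sh}, with $K^q$ viewed as a derived exterior power of the cotangent complex. It is deduced there from a codimension estimate, which is in turn obtained from \cite[Thm.\,F]{MP3}. Our main point is that it has a direct proof of a few lines, so that the logical order can be reversed. Indeed, the negative cohomology sheaves of $K^q$ consist of torsion sections of the $\Om_X^k$ for $k<q$, and condition~(b) itself rules out such torsion.
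\msn
{\bf Proposition~2.} {\it The morphism $\psi^q$ is an isomorphism for every $q\in[0,p]$ if and only if $F_q=P_q$ for every $q\in[0,p]$.}
\ms
The reason is that $\psi^q$ is dual to the morphism of graded de Rham complexes induced by $F\subset P$. This use of duality is taken from \cite{MOPW} and \cite{JKSY}; a much more general version is in \cite{CDO}. We prove what we need using only coherent duality. The morphisms are identified on the {\it complement} of $X$, so no residue has to be computed.
\sk
For the remaining equivalence, let $V$ be the filtration of Kashiwara and Malgrange on $\OO_Y(*X)[s]f^s$, see 1.3.
\msn
{\bf Proposition~3.} {\it Each of the conditions {\rm(a)} and {\rm(c)} is equivalent to}
$$\dd_t^kf^s\in V^1\quad\hbox{\it for every}\ \,k\in[0,p].\leqno(6)$$
\sk
This is also known, see \cite{Sa5}, \cite{MP2}. We give a direct proof, so that no part of Theorem~1 is quoted. Its key step, Lemma~3.1, is an elementary substitute for Saito's theorem that $\bt_f$ is the microlocal $b$-function \cite[Thm.\,0.3]{Sa4}, and is modeled on it.
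\sk
The three propositions imply Theorem~1. Indeed, Proposition~3 gives (a)\,$\Leftrightarrow$\,(c). Since (6) for $p$ contains (6) for each $q\les p$, it also shows that (c) is equivalent to $F_q=P_q$ for all $q\in[0,p]$. This is equivalent to (b) by Propositions~1 and~2.
\sk
Section~1 states the results that we quote besides Grothendieck duality. They belong to the foundations of the Du~Bois complex and of the Hodge filtration, and hold for every reduced hypersurface. Section~2 contains the proofs of Propositions~1--2, and Section~3 that of Proposition~3. These two sections are independent of each other.
\msn
{\bf Convention.} Varieties may be reducible, and $\Om_Y^j=0$ for $j\notin[0,n]$. Sheaves on $X$ are also viewed as sheaves on $Y$. A coherent $\OO_X$-module is {\it torsion-free} if any local section vanishing on a dense open subset of its domain is zero.

\sect{1. Du Bois complexes and Hodge filtrations}
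This section fixes the notation and collects the standard facts on which the proof is based.
\msn
{\bf 1.1.~Du~Bois complexes.} Take a proper hypercovering $\gamma:X_\bullet\to X$ by smooth varieties. In particular, the morphisms
$$\gamma_0:X_0\to X,\qquad(d_0,d_1):X_1\to X_0\times_XX_0$$
are proper and surjective. By construction \cite{DB}, we have $\Omu_X^q=\RR\gamma_*\Om^q_{X_\bullet}$, and (1) is the pullback of forms. Hence
$$\Hc^j\Omu_X^q=0\ \ (j<0),\qquad\Hc^0\Omu_X^q=\{\eta\in(\gamma_0)_*\Om_{X_0}^q\mid d_0^*\eta=d_1^*\eta\}.\leqno(1.1.1)$$
The next lemma is well known, see \cite[Prop.\,4.2]{HJ}. We include the argument.
\msn
{\bf Lemma~1.1.} {\it The sheaf $\Hc^0\Omu_X^q$ is torsion-free.}
\msn
{\it Proof.} After shrinking $X$, let $\eta$ be a global section vanishing over a dense open subset $X'\subset X$. Let $A$ be the union of the connected components of $X_0$ which meet $\gamma_0^{-1}(X')$. Then $\eta|_A=0$. The set $\gamma_0(A)$ is closed and contains $X'$, so it is $X$. It follows that $d_1:d_0^{-1}(A)\to X_0$ is surjective. On the smooth variety $d_0^{-1}(A)$ we have $d_1^*\eta=d_0^*\eta=0$. Hence $\eta=0$ by generic smoothness.\qed
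\msn
{\bf 1.2.~Logarithmic forms.} For $G=F$ or $P$, and $q\ges0$, consider the graded piece
$$C_G^q:=\bigl[\,\Om_Y^{n-q}\otimes\Gr^G_0\to\Om_Y^{n-q+1}\otimes\Gr^G_1\to\cdots\to\Om_Y^n\otimes\Gr^G_q\,\bigr]\leqno(1.2.1)$$
of the de Rham complex of $\OO_Y(*X)$, placed in degrees $[0,q]$. Here $\Gr_k^G:=G_k/G_{k-1}$. The differential is induced by the exterior derivative, and is $\OO_Y$-linear.
\sk
Let $\pi:\Yt\to Y$ be a projective log resolution of $(Y,X)$ which is an isomorphism over $U:=Y\setminus X$, and put $E:=\pi^{-1}(X)_{\rm red}$. We use two facts in $D^b_{\rm coh}(\OO_Y)$. The first is the distinguished triangle of Du~Bois and Steenbrink
$$\RR\pi_*\Om_{\Yt}^q(\log E)(-E)\to\Om_Y^q\to\Omu_X^q\xrightarrow{+1},\leqno(1.2.2)$$
see \cite[Prop.\,4.11]{DB}, \cite[Prop.\,3.3]{St}. Its first morphism is the identity on $U$, and its second is the composition of the projection $\Om_Y^q\to\Om_X^q$ with (1). The other fact is an isomorphism
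$$C_F^q\cong\RR\pi_*\Om_{\Yt}^{n-q}(\log E),\leqno(1.2.3)$$
which is also the identity on $U$. It expresses the compatibility of the graded de Rham complex with the direct image by $\pi$, see \cite[2.3.7]{Sa1} and \cite[Prop.\,3.1 and Thm.\,6.1]{MP1}. Both facts are recalled in this form in \cite[\S2]{MOPW}.
\msn
{\bf 1.3.~The $V$-filtration.} Fix $x\in X$, and write $\OO:=\OO_{Y,x}$, $\D:=\D_{Y,x}$. Here and in Section~3, $F_k$ and $P_k$ denote the stalks at $x$. The $\D[s]$-module $N:=\OO[1/f][s]f^s$ is the direct image of $\OO[1/f]$ by the graph embedding of $f$, where $t$ and $\dd_t$ act by
$$t\bigl(g(s)f^s\bigr)=g(s+1)f^{s+1},\qquad\dd_t\bigl(g(s)f^s\bigr)=-s\,g(s-1)f^{s-1}.$$
These operators are $\D$-linear, $t$ is bijective, $\dd_t$ is injective, and
$$\dd_tt=-s,\quad t\dd_t=-(s+1),\quad ts=(s+1)t,\quad\dd_ts=(s-1)\dd_t.\leqno(1.3.1)$$
The elements
$$e_k:=\dd_t^kf^s=(-1)^ks(s-1)\cdots(s-k+1)f^{s-k}\qquad(k\ges0)\leqno(1.3.2)$$
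form a basis of $N$ over $\OO[1/f]$. Let $N_{\les p}$ be the span of $e_0,\dots,e_p$ over $\OO[1/f]$. It consists of the $g(s)f^s$ with $\deg_sg\les p$.
\sk
The filtration $V$ on $N$ is decreasing, exhaustive, and discretely indexed by $\Q$. It has the following properties, see \cite{Ka2}, \cite{Ma2}, \cite[3.1]{Sa1}:
\begin{itemize}
\item[(V1)] Each $V^\alpha$ is a finitely generated module over the ring generated by $\D$, $s$, $t$, and $tV^\alpha=V^{\alpha+1}$.
\item[(V2)] The action of $s+\alpha$ on $\Gr_V^\alpha=V^\alpha/V^{>\alpha}$ is nilpotent.
\item[(V3)] $V^1\subset\bigoplus_{k\ges0}\OO e_k$.
\end{itemize}
(The equality in (V1) holds for all $\alpha$ because $t$ is bijective on $N$. Property (V3) holds because $N/\bigoplus_k\OO e_k$ is supported on $t=0$.) The Hodge filtration of the direct image by the open embedding $U\hookrightarrow Y$ is defined by
$$\bigoplus_{k\ges0}F_{p-k}\,e_k=\sum_{i\ges0}\dd_t^i\bigl(V^0\cap N_{\les p-i}\bigr),\leqno(1.3.3)$$
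see \cite[(3.2.3.2)]{Sa1}, \cite[2.8]{Sa2}.

\sect{2. Proofs of Propositions 1--2}
Here we compare $K^q$ first with the K\"ahler differentials, and then with the pole order filtration.
\msn
{\bf 2.1.~Proof of Proposition~1.} Suppose that $\psi^q$ is an isomorphism. Its source has no cohomology in positive degrees, and its target has none in negative degrees by (1.1.1). So both have cohomology only in degree~$0$. The first morphism of (5) is therefore an isomorphism, and hence so is the second.
\sk
Conversely, suppose (b), and let $0\les k<q\les p$. Since $\Om_X^k$ is the cokernel of $\ddd f\wedge:\Om_Y^{k-1}|_X\to\Om_Y^k|_X$, we have
$$\Hc^{k-q}K^q={\rm Ker}\bigl(\ddd f\wedge:\Om_X^k\to\Om_Y^{k+1}|_X\bigr)\subset\Om_X^k\cong\Hc^0\Omu_X^k.\leqno(2.1.1)$$
The left-hand side vanishes on the smooth locus of $X$, where $\ddd f$ is part of a local basis of $\Om_Y^1|_X$. This locus is dense, so $\Hc^{k-q}K^q=0$ by Lemma~1.1. Thus both morphisms of (5) are isomorphisms.\qed
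\msn
{\bf 2.2.~The dual of $\psi^q$.} Put $\DD:=\RR\Hc om_{\OO_Y}(-,\Om_Y^n)$, without any shift. This is an anti-equivalence of $D^b_{\rm coh}(\OO_Y)$, and $\DD\Om_Y^{n-q}=\Om_Y^q$. By (2), the sheaf $\Om_Y^{n-q}$ placed in degree~$0$ is a subcomplex of $C_G^q$ for $G=F,P$. Let $\Cb_G^q$ be the quotient. The inclusion $F\subset P$ induces a morphism of complexes
$$\iota^q:\Cb_F^q\to\Cb_P^q.$$
\msn
{\bf Lemma~2.2.} {\it There are isomorphisms $(\DD\Cb_P^q)[1]\cong K^q$ and $(\DD\Cb_F^q)[1]\cong\Omu_X^q$ under which $(\DD\iota^q)[1]$ becomes $\psi^q$.}
\msn
{\it Proof.} Dualizing $0\to\Om_Y^{n-q}\to C_G^q\to\Cb_G^q\to0$ gives distinguished triangles
$$\DD C_G^q\to\Om_Y^q\xrightarrow{\delta_G}(\DD\Cb_G^q)[1]\xrightarrow{+1}\qquad\hbox{with}\quad\delta_F=(\DD\iota^q)[1]\circ\delta_P.\leqno(2.2.1)$$
\sk
Take first $G=P$. The functions $(-1)^kk!\,f^{-k-1}$ are free generators over $\OO_X$ of $P_0/\OO_Y$ (for $k=0$) and of $\Gr_k^P$ (for $k>0$). They identify $\Cb_P^q$ with
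$$\Om_Y^{n-q}|_X\xrightarrow{\ddd f\wedge}\cdots\xrightarrow{\ddd f\wedge}\Om_Y^n|_X.$$
For a locally free $\OO_Y$-module $\E$ of finite rank, the exact sequence
$$0\to\E\xrightarrow{f}\E\to\E|_X\to0\leqno(2.2.2)$$
shows that $(\DD(\E|_X))[1]$ is the sheaf $(\DD\E)|_X$, functorially in $\E$, the connecting morphism being reduction modulo $f$. So $(\DD\Cb_P^q)[1]$ can be computed term by term. The transpose of $\ddd f\wedge$ is $\pm\ddd f\wedge$, and we get $K^q$ after adjusting signs. The sequence defining $\Cb_P^q$ projects onto its part of degree~$0$, which is (2.2.2) for $\E=\Om_Y^{n-q}$. By naturality, $\delta_P$ is the composition $\Om_Y^q\to\Om_Y^q|_X\to K^q$. In particular, $\Hc^0\delta_P$ is the projection $\Om_Y^q\to\Om_X^q$.
\sk
Take next $G=F$. The wedge product gives a perfect pairing between $\Om_{\Yt}^{n-q}(\log E)$ and $\Om_{\Yt}^q(\log E)(-E)$ with values in $\Om_{\Yt}^n$. So (1.2.3) and Grothendieck duality for $\pi$ \cite{Ha} give
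$$\DD C_F^q\cong\RR\pi_*\Om_{\Yt}^q(\log E)(-E).$$
Under this isomorphism the first morphisms of (2.2.1) and (1.2.2) agree on $U$, where both are the identity. They then agree on $Y$, because
$$\Hom(\DD C_F^q,\Om_Y^q)=\Hom(\Om_Y^{n-q},C_F^q)=\Hom(\Om_Y^{n-q},\Hc^0C_F^q),$$
and $\Hc^0C_F^q$ is a subsheaf of the locally free sheaf $\Om_Y^{n-q}\otimes P_0$. Comparing the two triangles, we obtain an isomorphism $(\DD\Cb_F^q)[1]\cong\Omu_X^q$ which turns $\delta_F$ into the canonical morphism $\Om_Y^q\to\Omu_X^q$.
\sk
Now $(\DD\iota^q)[1]$ is a morphism $K^q\to\Omu_X^q$. It induces the same morphism on $\Hc^0$ as $\psi^q$, by the equality in (2.2.1) and the surjectivity of $\Hc^0\delta_P$. A morphism from an object of $D^{\les0}$ to an object of $D^{\ges0}$ is determined by its effect on $\Hc^0$, so the lemma follows.\qed
\msn
{\bf 2.3.~Proof of Proposition~2.} By Lemma~2.2, $\psi^q$ is an isomorphism if and only if $\iota^q$ is a quasi-isomorphism. Suppose that $F_k=P_k$ for all $k<q$, which is automatic if $q=0$. Then $\iota^q$ is injective, and its cokernel is the single sheaf $\Om_Y^n\otimes(P_q/F_q)$ in degree $q$. So $\iota^q$ is a quasi-isomorphism if and only if $F_q=P_q$. Both implications follow by induction on $q$.\qed
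\msn
{\bf Remark~2.3.} It is noted in \cite[Rem.\,2.2]{JKSY} that, for $p\ges1$, arbitrary local isomorphisms $\Om_X^q\cong\Omu_X^q$ ($q\les p$) already imply (b). This complement to Theorem~1 also follows from Lemma~1.1, which shows that these $\Om_X^q$ are torsion-free. Since $\Om_X^1$ has the locally free resolution $K^1$, it is then free in codimension one by the Auslander-Buchsbaum formula. Hence the hypersurface $X$ is smooth in codimension one, and is normal. View (1) as an endomorphism of $\Om_X^q$, invertible on the smooth locus. The coefficients of its characteristic polynomial and the inverse of its determinant extend to $X$ by normality. The Cayley-Hamilton identity holds on $X$ by torsion-freeness, and provides an inverse.

\sect{3. Proof of Proposition 3}
Here we realize the shifts of $\bt_f$ as minimal polynomials on subquotients of $N$, and compare these subquotients with the $V$-filtration.
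\msn
{\bf 3.1.~Minimal polynomials.} The polynomial $b_f$ is the least common multiple of the local Bernstein-Sato polynomials. So it suffices to prove Proposition~3 at each point $x\in X$, in the notation of 1.3. Let $\dd_1,\dots,\dd_n$ be the derivations given by local coordinates, and $f_i:=\dd_i(f)$. Put
$$L:=\D[s]f^s,\qquad L':=\D[s]f\cdot f^s+\sum_i\D[s]f_if^s\subset L.$$
The local polynomial $b(s)=(s+1)\bt(s)$ is by definition the minimal polynomial of $s$ on $L/tL$. Define an increasing sequence of $\D[s]$-submodules of $N$ by
$$L_k:=t^{-k}L\quad(k\les0),\qquad L_k:=\sum_{j=0}^k\dd_t^jL=\sum_{j=0}^k\D[s]e_j\quad(k\ges0).$$
Condition (6) at $x$ says that $L_p\subset V^1$.
\msn
{\bf Lemma~3.1.} {\it The minimal polynomial of $s$ on $L_k/L_{k-1}$ is $b(s-k)$ if $k\les0$, and $\bt(s-k)$ if $k>0$.}
\msn
{\it Proof.} For $k\les0$, use (1.3.1) and the bijection $t^{-k}:L/tL\to L_k/L_{k-1}$. For $k>0$, everything follows from the identity
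$$L=\OO e_0+\dd_tL'.\leqno(3.1.1)$$
This holds because $\D[s]=\OO+\D[s]s+\sum_i\D[s]\dd_i$, while
$$se_0=-\dd_t(fe_0),\qquad\dd_ie_0=-\dd_t(f_ie_0).$$
\sk
Applying $t$ to (3.1.1) gives $tL=\OO f^{s+1}+(s+1)L'$. Let $c\in\C[s]$. In an equation $(s+1)c(s)f^s=gf^{s+1}+(s+1)u$ with $g\in\OO$, $u\in L'$, the substitution $s=-1$ forces $g=0$. Thus $(s+1)c(s)f^s\in tL$ if and only if $c(s)f^s\in L'$. This proves the classical fact (compare \cite{Ma1}) that $\bt(s)$ is the minimal polynomial of $s$ on $L/L'$.
\sk
Applying $\dd_t^j$ to (3.1.1) gives $\dd_t^jL=\OO e_j+\dd_t^{j+1}L'$. Since $L'\subset L$, we get by induction on $k>0$
$$L_{k-1}=\Bigl(\,\bigoplus_{j<k}\OO e_j\Bigr)\oplus\dd_t^kL',\qquad L_k=\Bigl(\,\bigoplus_{j<k}\OO e_j\Bigr)\oplus\dd_t^kL.$$
The sums are direct because $\dd_t^kN$ is spanned over $\OO[1/f]$ by the $e_j$ with $j\ges k$. So $\dd_t^k$ induces a bijection $L/L'\to L_k/L_{k-1}$. The assertion follows from $\dd_t^kc(s)=c(s-k)\dd_t^k$.\qed
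\msn
{\bf 3.2.~Proof of the equivalence} (a)\,$\Leftrightarrow$\,(6). For a sufficiently large integer $m$ we have
$$L_{-m}\subset V^1,\qquad V^m\subset L_{-1}.\leqno(3.2.1)$$
Indeed, $f^s$ lies in some $V^\alpha$, which gives the first inclusion by (V1). For the second, note that $N$ is the increasing union of the $t^{-j}L$, and these are stable by $\D$, $s$, $t$. Hence $V^0\subset t^{1-m}L$ for large $m$ by finite generation, and $V^m=t^mV^0\subset tL$.
\sk
Suppose that the roots of $\bt(s)$ are at most $-p-1$. Let $c(s)$ be the product of the minimal polynomials in Lemma~3.1 for $-m<k\les p$. Its roots are at most $-1$, and $c(s)L_p\subset L_{-m}\subset V^1$. By (V2), $c(s)$ is injective on $\Gr_V^\alpha$ for every $\alpha<1$, and hence on $N/V^1$. Therefore $L_p\subset V^1$.
\sk
Conversely, if $L_p\subset V^1$, then
$$V^m\subset L_{p-1}\subset L_p\subset V^1.$$
By (V2), the quotient $L_p/L_{p-1}$ is annihilated by a product of factors $s+\alpha$ with $\alpha\ges1$. This product is divisible by $\bt(s-p)$ by Lemma~3.1, also when $p=0$. So the roots of $\bt(s)$ are at most $-p-1$.\qed
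\msn
{\bf 3.3.~Proof of the equivalence} (c)\,$\Leftrightarrow$\,(6). This step follows \cite{MP2}. Substitute $s=0$ in (1.3.3). This kills $\dd_tN$ and sends $e_0$ to $1$, so that $F_p=(V^0\cap N_{\les p})|_{s=0}$. The operator $t$ maps $V^0\cap N_{\les p}$ onto $V^1\cap N_{\les p}$, and $(tu)|_{s=-1}=u|_{s=0}$. Using (V3) and (1.3.2), we obtain
$$F_p=\Bigl\{\,\sum_{k=0}^pk!\,g_kf^{-k-1}\Bigm|g_k\in\OO,\ \,\sum_{k=0}^pg_ke_k\in V^1\Bigr\}.\leqno(3.3.1)$$
If (6) holds, then $f^{-p-1}\in F_p$, and so $F_p=P_p$.
\sk
Conversely, suppose that $f^{-p-1}\in F_p$. By (3.3.1) there is $u=\sum_{k\les p}g_ke_k\in V^1$ with $g_k\in\OO$ and $p!\,g_p\equiv1$ modulo $f$. In particular, $g_p$ is a unit of $\OO$. The operator $f-t$ is $\OO$-linear, preserves $V^1$, and satisfies
$$(f-t)e_0=0,\qquad(f-t)e_k=ke_{k-1}\quad(k>0).$$
So the elements $(f-t)^ju\in V^1$ for $j\in[0,p]$ are expressed in terms of $e_p,\dots,e_0$ by a triangular matrix over $\OO$ with units on the diagonal. Hence $e_0,\dots,e_p\in V^1$. This completes the proof of Proposition~3, and with it that of Theorem~1.\qed

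\begin{thebibliography}{MOPW}
\bibitem[CDO]{CDO} Chen, Q., Dirks, B., Olano, S., Filtrations on local cohomology and injectivity theorems, arXiv:2609.16196.
\bibitem[DB]{DB} Du Bois, Ph., Complexe de de Rham filtr\'e d'une vari\'et\'e singuli\`ere, Bull.\ Soc.\ Math.\ France 109 (1981), 41--81.
\bibitem[Ha]{Ha} Hartshorne, R., Residues and Duality, Lect.\ Notes Math.\ 20, Springer, 1966.
\bibitem[HJ]{HJ} Huber, A., J\"order, C., Differential forms in the h-topology, Algebr.\ Geom.\ 1 (2014), 449--478.
\bibitem[JKSY]{JKSY} Jung, S.-J., Kim, I.-K., Saito, M., Yoon, Y., Higher Du Bois singularities of hypersurfaces, Proc.\ London Math.\ Soc.\ 125 (2022), 543--567.
\bibitem[Ka1]{Ka1} Kashiwara, M., $B$-functions and holonomic systems, Invent.\ Math.\ 38 (1976), 33--53.
\bibitem[Ka2]{Ka2} Kashiwara, M., Vanishing cycle sheaves and holonomic systems of differential equations, Lect.\ Notes Math.\ 1016, Springer, 1983, 134--142.
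\bibitem[Ma1]{Ma1} Malgrange, B., Le polyn\^ome de Bernstein d'une singularit\'e isol\'ee, Lect.\ Notes Math.\ 459, Springer, 1975, 98--119.
\bibitem[Ma2]{Ma2} Malgrange, B., Polyn\^omes de Bernstein-Sato et cohomologie \'evanescente, Ast\'erisque 101--102 (1983), 243--267.
\bibitem[MOPW]{MOPW} Musta\c{t}\u{a}, M., Olano, S., Popa, M., Witaszek, J., The Du Bois complex of a hypersurface and the minimal exponent, Duke Math.\ J.\ 172 (2023), 1411--1436.
\bibitem[MP1]{MP1} Musta\c{t}\u{a}, M., Popa, M., Hodge ideals, Mem.\ Amer.\ Math.\ Soc.\ 262 (2019).
\bibitem[MP2]{MP2} Musta\c{t}\u{a}, M., Popa, M., Hodge ideals for $\Q$-divisors, $V$-filtration, and minimal exponent, Forum Math.\ Sigma 8 (2020), e19.
\bibitem[MP3]{MP3} Musta\c{t}\u{a}, M., Popa, M., Hodge filtration on local cohomology, Du Bois complex and local cohomological dimension, Forum Math.\ Pi 10 (2022), e22.
\bibitem[Sa1]{Sa1} Saito, M., Modules de Hodge polarisables, Publ.\ RIMS 24 (1988), 849--995.
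\bibitem[Sa2]{Sa2} Saito, M., Mixed Hodge modules, Publ.\ RIMS 26 (1990), 221--333.
\bibitem[Sa3]{Sa3} Saito, M., On $b$-function, spectrum and rational singularity, Math.\ Ann.\ 295 (1993), 51--74.
\bibitem[Sa4]{Sa4} Saito, M., On microlocal $b$-function, Bull.\ Soc.\ Math.\ France 122 (1994), 163--184.
\bibitem[Sa5]{Sa5} Saito, M., Hodge ideals and microlocal $V$-filtration, arXiv:1612.08667.
\bibitem[Sh]{Sh} Shen, W., On higher Du Bois singularities and $K$-regularity, arXiv:2504.12402.
\bibitem[St]{St} Steenbrink, J.H.M., Vanishing theorems on singular spaces, Ast\'erisque 130 (1985), 330--341.
\end{thebibliography}
\end{document}
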